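\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\du}{\,{\rm d}\mu}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathscr H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of Weyl's law]{A short proof of Weyl's law on $RCD^*(K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Weyl's law for the Dirichlet eigenvalues on $RCD^*(K,N)$ spaces by comparing the heat kernel with one explicit Gaussian. The proof needs neither the structure theory of these spaces nor a convergence theorem for heat flows on varying spaces.
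\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a bounded smooth domain $\Omega$ in an $n$-dimensional Riemannian manifold, Weyl's law says that the number of Dirichlet eigenvalues not exceeding $\lambda$ is asymptotic to $(2\pi)^{-n}\omega_n\,{\rm vol}(\Omega)\,\lambda^{n/2}$. Ding \cite{ding} extended it to noncollapsed Ricci limit spaces. On $RCD^*(K,N)$ spaces it was obtained by Zhang--Zhu \cite{zz} for Dirichlet eigenvalues, and independently by Ambrosio--Honda--Tewodrose \cite{aht} for the spectrum of a compact space. The purpose of this paper is to give a simpler proof.

Let $(X,d,\mu)$ be an $RCD^*(K,N)$ space with ${\rm supp}\,\mu=X$, and let $\Omega\subset X$ be a nonempty bounded open set. The Dirichlet Laplacian of $\Omega$ has discrete spectrum $\lambda_1^\Omega\ls\lambda_2^\Omega\ls\cdots$, and we write $N_\Omega(\lambda):=\#\{j:\lambda_j^\Omega\ls\lambda\}$. For real $N$ we put $\omega_N:=\pi^{N/2}/\Gamma(N/2+1)$, and define the Hausdorff measure $\Hs^N$ with the gauge $\omega_N(\diam E/2)^N$.

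\begin{thm}\label{main}
Let $(X,d,\mu)$ be an $RCD^*(K,N)$ space, $K\in\R$, $N\in[1,\infty)$, and let $\Omega\subset X$ be a nonempty bounded open set. Then
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}\frac{N_\Omega(\lambda)}{\lambda^{N/2}}=\frac{\omega_N\,\Hs^N(\Omega)}{(2\pi)^N}<\infty .
\end{equation}
If $\Hs^N(\Omega)>0$, and in particular if $\mu\ll\Hs^N$, then $N$ is an integer.
\end{thm}

This contains the main theorem of Zhang--Zhu \cite[Theorem 1.1]{zz}, which is stated under the further hypotheses $\mu\ll\Hs^N\ll\mu$ and $\diam\Omega\ls\diam X/s$ for some $s>1$.

The proof in \cite{zz} and the shorter one in \cite{aht} both rest on two substantial theories. The first is the structure theory: Euclidean tangent cones and rectifiability \cite{mn}, which depend on the splitting theorem, and the absolute continuity of $\mu$ in charts \cite{dmr,gp,km}. The second is the convergence of heat kernels along measured Gromov--Hausdorff convergent sequences. It is derived in \cite{zz} from a local spectral convergence theorem, and in \cite{aht} from the stability of heat flows \cite{gms} and gradient estimates.

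We use neither. Curvature enters only through the Bishop--Gromov inequality, the Laplacian comparison, and standard consequences of the doubling and Poincar\'e inequalities. The analytic part of the proof is the following statement, which holds at every point, regular or not.

\begin{prop}\label{diag}
Let $H_t$ be the Dirichlet heat kernel of $\Omega$. For every $x\in\Omega$,
\[
\lim_{t\to0}(4\pi t)^{N/2}H_t(x,x)=\frac1{\theta(x)},\quad\text{where}\quad
\theta(x):=\lim_{r\to0}\frac{\mu(B_r(x))}{\omega_Nr^N}\in(0,\infty].
\]
\end{prop}

The idea is that, by the maximum principle, $\theta(x)H_t(x,\cdot)$ lies above a Gaussian, up to a negligible error. The mass of this Gaussian tends to $\theta(x)$, while $H_t(x,\cdot)$ has mass at most $1$. So the inequality is asymptotically an equality.

Proposition \ref{diag} gives \eqref{weyl} with $\int_\Omega\theta^{-1}\du$ in place of $\Hs^N(\Omega)$. A reader who grants the structure theory, as the earlier proofs do, can stop there. However, the same lower bound also identifies this integral. The heat kernel is positive definite, and therefore so is the Gaussian on a typical tangent cone. By Schoenberg's criterion the cone is then a convex subset of a Hilbert space, and its volume growth forces it to be $\R^N$. Only distances and measures are passed to the limit in this step.

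\begin{rem}
(1) The Gaussian lower bound is a form of the comparison theorem of Cheeger--Yau \cite{cy}. Proposition \ref{diag} is a small-time analogue of Li's large-time asymptotics \cite{li}, which Jiang--Li--Zhang \cite{jlz} extended, also by comparison, to $RCD^*(0,N)$ spaces with integer $N\gs2$. For the relation between the heat kernel and the volume density on Kato limits, see \cite{cmt}.

(2) The work closest in method is that of Carron--Tewodrose \cite{ct}. They show that a space with an exactly Gaussian heat kernel is Euclidean. They then reprove Colding's volume almost rigidity theorem by going from volume to heat kernel to geometry, as we do here. Lemma \ref{rigid} is a variant of their rigidity theorem. Their proof uses harmonic functions of linear growth, and ours uses Schoenberg's argument \cite{sch}. That positive definiteness of all Gaussians makes a geodesic space flat was observed in \cite{flh}.

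(3) The geometric conclusions of Section 4 are known consequences of the structure theory; see \cite{aht,dg}. Our contribution is the short route to them and to \eqref{weyl}.
\end{rem}

\subsubsection*{Organization of the paper}
Section 2 states the results that we quote. Proposition \ref{diag} is proved in Section 3, and Theorem \ref{main} in Section 4. The appendix is not needed for Theorem \ref{main}. It shows that our comparison lemma, combined with the structure theory, also gives the collapsed version of Weyl's law \cite[Theorem 4.6]{zz}.

\section{Preliminaries}

We refer to \cite{eks} for the $RCD^*(K,N)$ condition and to \cite{gig} for the calculus rules. The condition persists when $K$ is decreased or $N$ is increased. We may thus assume $K<0$, and we set
\[
\kappa:=2|K|/3,\qquad d_x:=d(x,\cdot).
\]
Open and closed balls are written $B_r(x)$ and $\overline B_r(x)$.

\subsection{Volume and Laplacian comparison}

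The space $X$ is proper and geodesic, $\mu$ is locally uniformly doubling, and a local Poincar\'e inequality holds (see \cite[\S2.2]{jlz}). Hence Lebesgue's differentiation theorem holds for $\mu$, and $|\nabla d_x^2|^2=4d_x^2$ almost everywhere \cite{che}. For every $x\in X$, we have the Bishop--Gromov inequality
\begin{equation}\label{bg}
r\longmapsto e^{-\kappa r^2/4}\,r^{-N}\mu(B_r(x))\quad\text{is nonincreasing},
\end{equation}
and the Laplacian comparison
\begin{equation}\label{lap}
-\int_\Omega\ip{\nabla d_x^2}{\nabla\varphi}\du\ls\int_\Omega(2N+\kappa d_x^2)\,\varphi\du,\qquad 0\ls\varphi\in H^1_0(\Omega).
\end{equation}
For $N>1$ these are weakened forms of the usual statements. The first of those says that $\mu(B_r(x))/\int_0^r\sinh^{N-1}\big(\rho\sqrt{|K|/(N-1)}\big)\dd\rho$ is nonincreasing \cite{grs,stu06}. The second says that $\Delta d_x^2\ls2N\tau\coth\tau$, where $\tau=d_x\sqrt{|K|/N}$ (\cite{gig}, as recorded in \cite[\S2.4]{mn}). To obtain \eqref{bg} and \eqref{lap}, use $\tau\coth\tau\ls1+\tau^2/3$. For $N=1$, apply them with $N'>1$ and let $N'\to1$.

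By \eqref{bg}, the density $\theta$ exists everywhere, and
\[
\theta(x)=\sup_{r>0}\,e^{-\kappa r^2/4}\,\frac{\mu(B_r(x))}{\omega_Nr^N}.
\]
In particular $\theta$ is lower semicontinuous. Also by \eqref{bg}, there is $c>0$ such that $\mu(B_r(x))\gs cr^N$ for all $x\in\Omega$ and $r\ls1$. Thus the measure
\[
\sigma:=\theta^{-1}\mu\qquad(\text{with }1/\infty=0)
\]
is finite on $\Omega$. It has no atoms, because $\theta(x)<\infty$ implies $\mu(\{x\})=0$.

\subsection{The Dirichlet heat kernel}

We need two consequences of the doubling and Poincar\'e inequalities. The heat kernel of $X$ is at most $C/\mu(B_{\sqrt t}(x))$ for $t\ls1$ \cite[Theorem 1.2]{jlz}, and local solutions of the heat equation are H\"older continuous \cite[\S3]{stu96}.

The semigroup $P_t=e^{t\Delta_\Omega}$ of the form $\int_\Omega|\nabla f|^2\du$ on $H^1_0(\Omega)$ is sub-Markovian and is dominated by the heat semigroup of $X$. So it has a bounded kernel and is Hilbert--Schmidt, and the spectrum is discrete. In terms of orthonormal eigenfunctions, the kernel is
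\[
H_t(x,y)=\sum_je^{-\lambda_j^\Omega t}\phi_j(x)\phi_j(y).
\]
It is continuous on $\Omega\times\Omega$, and for all $x,y\in\Omega$ and $0<t\ls1$,
\begin{gather}
0\ls H_t(x,y)\ls\frac{C}{\mu(B_{\sqrt t}(x))}\ls C't^{-N/2},\label{upper}\\
\int_\Omega H_t(x,\cdot)\du\ls1,\qquad\int_\Omega H_t(x,\cdot)^2\du=H_{2t}(x,x).\label{mass}
\end{gather}
Since $P_t$ is a nonnegative operator, every $f\in L^2(\Omega)$ satisfies
\begin{equation}\label{pos}
\begin{split}
\frac12\iint_{\Omega\times\Omega}&\big(f(y)-f(z)\big)^2H_t(y,z)\du(y)\du(z)\\
&=\int_\Omega\big(f^2P_t1-fP_tf\big)\du\ls\int_\Omega f^2\du .
\end{split}
\end{equation}

\subsection{Classical tools}

Four further facts will be used. None of them involves curvature.

\smallskip\noindent$\bullet$ \emph{Karamata's theorem} \cite[XIII.5]{fel}. If $\alpha>0$ and $t^\alpha\sum_je^{-\lambda_j^\Omega t}\to L\in[0,\infty)$ as $t\to0$, then $\lambda^{-\alpha}N_\Omega(\lambda)\to L/\Gamma(\alpha+1)$ as $\lambda\to\infty$.

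\smallskip\noindent$\bullet$ \emph{The density estimate} \cite[2.10.19(3)]{fed}, a consequence of the $5r$-covering lemma. If $\theta\gs\alpha>0$ on a Borel set $E$, then $\alpha\Hs^N(E)\ls\mu(E)$.

\smallskip\noindent$\bullet$ \emph{The isodiametric inequality} \cite[2.10.33]{fed}. A compact set $E\subset\R^n$ has Lebesgue measure at most $\omega_n(\diam E/2)^n$.

\smallskip\noindent$\bullet$ \emph{Gromov's compactness theorem} (see \cite[\S3]{gms}). Let $(X_j,d_j,\mu_j,x_j)$ be proper geodesic spaces that are locally doubling uniformly in $j$, with $\mu_j(B_1(x_j))$ bounded away from $0$ and $\infty$. Then a subsequence embeds isometrically in a proper metric space $Z$ in such a way that the points $x_j$ converge, the sets $X_j$ converge locally in the Hausdorff sense to a closed geodesic subspace $Y$, and $\mu_j\rightharpoonup\nu$ in duality with $C_c(Z)$, where ${\rm supp}\,\nu=Y$.

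\section{Comparison for Dirichlet heat kernels}

\subsection{A Gaussian lower bound}

We begin with the weak maximum principle for radial functions.

\begin{lem}\label{max}
Let $0<T\ls1$ and $\overline B_R(q)\subset\Omega$. Let $F(t,s)$ be a smooth function on $[0,T]\times[0,\infty)$ such that
\[
\partial_sF\ls0,\qquad\partial_tF\ls4s\,\partial_s^2F+(2N+\kappa s)\,\partial_sF,\qquad F(\cdot,R^2)\ls0 .
\]
Then $w_t:=F(t,d_q^2)$ satisfies $w_T\ls P_T(w_0^+)$ everywhere in $\Omega$.
\end{lem}

\begin{proof}
Put $u_t:=P_t(w_0^+)\gs0$ and $v_t:=(w_t-u_t)^+=(w_t^+-u_t)^+$. Since $w_t^+$ is Lipschitz with compact support in $\Omega$, we have $v_t\in H_0^1(\Omega)$. The chain rule, and \eqref{lap} with $\varphi=-v_t\,\partial_sF(t,d_q^2)$, give
\[
\int_\Omega\ip{\nabla w_t}{\nabla v_t}\du
=\int_\Omega\Big(\ip{\nabla d_q^2}{\nabla(v_t\,\partial_sF)}-4d_q^2\,v_t\,\partial_s^2F\Big)\du
\ls-\int_\Omega v_t\,\partial_tw_t\du .
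\]
Hence, for $t>0$,
\[
\frac12\frac{\rm d}{{\rm d}t}\int_\Omega v_t^2\du
=\int_\Omega v_t(\partial_tw_t-\Delta_\Omega u_t)\du
\ls-\int_\Omega\ip{\nabla(w_t-u_t)}{\nabla v_t}\du .
\]
The right side equals $-\int_\Omega|\nabla v_t|^2\du\ls0$. As $v_t\to0$ in $L^2$ when $t\to0$, we get $v_T=0$ almost everywhere, and then everywhere by continuity.
\end{proof}

On any metric space, write
\[
G_t(x,y):=(4\pi t)^{-N/2}e^{-d^2(x,y)/4t}.
\]
For a Radon measure $m$, the layer-cake formula reads
\begin{equation}\label{cake}
\int G_t(x,\cdot)\dd m=(4\pi t)^{-N/2}\int_0^\infty m\big(B_{\sqrt{4ts}}(x)\big)e^{-s}\dd s .
\end{equation}
This equals $1$ if $m(B_r(x))=\omega_Nr^N$ for all $r$. If $m=\mu|_\Omega$, $x\in\Omega$ and $\theta(x)<\infty$, then $r^{-N}m(B_r(x))$ is bounded in $r$, so \eqref{cake} tends to $\theta(x)$ as $t\to0$ by dominated convergence. Since $G_t(x,\cdot)\to0$ uniformly away from $x$, it follows that
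\begin{equation}\label{delta}
\lim_{t\to0}\int_\Omega G_t(x,\cdot)f\du=\theta(x)f(x)\quad\text{for all bounded }f\in C(\Omega).
\end{equation}
To absorb the curvature term, we modify $G_t$ to
\[
g_t:=e^{-N\kappa t/2}\,G_{a(t)},\qquad a(t):=\frac{1-e^{-\kappa t}}{\kappa}.
\]
Note that $a(t)/t\to1$ as $t\to0$, and that \eqref{delta} holds for $g_t$ as well.

\begin{lem}\label{lower}
Suppose that $\overline B_R(x)\subset\Omega$ and $\theta(x)<\infty$. Then
\[
\theta(x)H_t(x,y)\gs g_t(x,y)-c_R\qquad\text{for all }y\in\Omega,\ 0<t\ls1,
\]
where $c_R:=\sup_{t>0}(4\pi t)^{-N/2}e^{-R^2/4t}<\infty$.
\end{lem}

\begin{proof}
Write $g_t(x,y)=\bar g(t,d^2(x,y))$. From $a'=1-\kappa a$ we compute
\[
\partial_t\bar g=\Big(\frac{s}{4a^2}-\frac{2N+\kappa s}{4a}\Big)\bar g=4s\,\partial_s^2\bar g+(2N+\kappa s)\,\partial_s\bar g .
\]
So for each $\varepsilon>0$, Lemma \ref{max} applies to $F(t,s)=\bar g(t+\varepsilon,s)-c_R$, and yields
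\[
g_{t+\varepsilon}(x,y)-c_R\ls\int_\Omega g_\varepsilon(x,z)H_t(z,y)\du(z).
\]
Let $\varepsilon\to0$ and use \eqref{delta}.
\end{proof}

\subsection{The heat kernel on the diagonal}

\begin{proof}[Proof of Proposition \ref{diag}]
If $\theta(x)=\infty$, the claim follows from \eqref{upper}. Suppose that $\theta:=\theta(x)<\infty$, and fix $R$ with $\overline B_R(x)\subset\Omega$. All kernels below have first argument $x$.

By Lemma \ref{lower} and $H_t\gs0$, the negative part of $\theta H_t-g_t$ is at most $\min\{g_t,c_R\}$. Therefore, by \eqref{mass}, \eqref{delta} and bounded convergence,
\[
\int_\Omega|\theta H_t-g_t|\du\ls\theta-\int_\Omega g_t\du+2\int_\Omega\min\{g_t,c_R\}\du\longrightarrow0 .
\]
Both $H_t$ and $g_t$ are uniformly $O(t^{-N/2})$, so
\[
\theta^2H_{2t}(x,x)=\int_\Omega(\theta H_t)^2\du=\int_\Omega g_t^2\du+o(t^{-N/2}).
\]
Finally $G_a^2=(8\pi a)^{-N/2}G_{a/2}$, so $(8\pi t)^{N/2}\int_\Omega g_t^2\du\to\theta$ by \eqref{delta}. Thus $(8\pi t)^{N/2}H_{2t}(x,x)\to1/\theta$.
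\end{proof}

\section{Weyl's law}

In this section we identify $\sigma(\Omega)$ with $\Hs^N(\Omega)$ and deduce Theorem \ref{main}.

\begin{lem}\label{rigid}
Let $Y$ be a proper geodesic space with a Borel measure $\nu$ such that $\nu(B_r(y))=\omega_Nr^N$ for all $y\in Y$ and $r>0$. Suppose that for all $t>0$ and $f\in C_c(Y)$,
\begin{equation}\label{posY}
\frac12\iint\big(f(y)-f(z)\big)^2G_t(y,z)\dd\nu(y)\dd\nu(z)\ls\int f^2\dd\nu .
\end{equation}
Then $N$ is an integer, $Y$ is isometric to $\R^N$, and $\nu$ is the Lebesgue measure.
\end{lem}

\begin{proof}
By \eqref{cake} we have $\int G_t(y,\cdot)\dd\nu=1$. Expanding the square in \eqref{posY} therefore gives $\iint f(y)f(z)G_t(y,z)\dd\nu\dd\nu\gs0$. Letting $f\nu$ approximate a finite sum $\sum c_i\delta_{y_i}$, we get
\[
\sum_{i,j}c_ic_j\,e^{-s\,d^2(y_i,y_j)}\gs0\qquad\text{for all }s>0 .
\]
We now follow Schoenberg \cite{sch}. If $\sum c_i=0$, the left side vanishes at $s=0$, and differentiating there gives $\sum c_ic_jd^2(y_i,y_j)\ls0$. Fix $o\in Y$. Taking $y_0=o$ and $c_0=-\sum_{i\gs1}c_i$, we see that the kernel
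\[
\tfrac12\big(d^2(o,y)+d^2(o,z)-d^2(y,z)\big)
\]
is positive semidefinite. So it equals $\ip{\Phi(y)}{\Phi(z)}$ for a map $\Phi$ of $Y$ into a real Hilbert space, and then $|\Phi(y)-\Phi(z)|=d(y,z)$.

Being complete and geodesic, $Y$ is thus a closed convex subset of a Hilbert space. The Hausdorff dimension of a convex set equals the dimension, finite or not, of its affine hull. The hypothesis on balls shows that $Y$ has Hausdorff dimension $N$. Hence $N$ is an integer, and we may take $Y\subset\R^N$. The derivative of $\nu$ with respect to the Lebesgue measure is $1$ at every point of $Y$, so $\nu$ is the Lebesgue measure restricted to $Y$. Finally, the closed set $Y$ has full measure in every Euclidean ball centered at $o$, so $Y=\R^N$.
\end{proof}

\begin{lem}\label{isod}
Suppose that $\sigma(\Omega)>0$. Then $N$ is an integer, and $\sigma$-almost every $x\in\Omega$ has the following property: if $E_j\ni x$ are closed sets with $0<r_j:=\diam E_j\to0$, then
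\[
\limsup_{j\to\infty}r_j^{-N}\sigma(E_j)\ls2^{-N}\omega_N .
\]
\end{lem}

\begin{proof}
By the theorems of Egorov and Lusin, $\Omega\cap\{\theta<\infty\}$ is, up to a $\mu$-null set, a countable union of compact subsets $A$ such that $\theta|_A$ is continuous and the limit defining $\theta$ is uniform on $A$. By Lebesgue's theorem, it suffices to consider a $\mu$-density point $x\in A$ of one such set. These points exist because $\sigma(\Omega)>0$.

Given any positive $r_j\to0$, apply Gromov's theorem to
\[
\big(X,\ d/r_j,\ \mu_j,\ x\big),\qquad\mu_j:=\frac{\mu}{\theta(x)r_j^N},
\]
and let $(Y,\nu)$ be a subsequential limit, realized in $Z$. Since $x$ is a density point of $A$, we also have $\mu_j|_A\rightharpoonup\nu$. We check the two hypotheses of Lemma \ref{rigid}.

First, each $y\in Y={\rm supp}\,\nu$ is the limit in $Z$ of points $y_j\in A$. These satisfy $d(x,y_j)=O(r_j)$, so the choice of $A$ gives
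\[
\frac{\mu(B_{rr_j}(y_j))}{\theta(x)r_j^N}\longrightarrow\omega_Nr^N\qquad\text{for every }r>0 .
\]
As the limit is continuous in $r$, we obtain $\nu(B_r(y))=\omega_Nr^N$.

Second, fix $t>0$, and choose $R$ with $\overline B_R(y)\subset\Omega$ for all $y\in A$. By Lemma \ref{lower}, for $y,z\in A$,
\begin{equation}\label{scaled}
\theta(x)r_j^NH_{r_j^2t}(y,z)\gs\frac{\theta(x)}{\theta(y)}\,r_j^N\big(g_{r_j^2t}(y,z)-c_R\big)=G_t^Z(y,z)+o(1).
\end{equation}
Here $G^Z_t$ is the Gaussian for the distance of $Z$, and the error is uniform on bounded subsets of $Z$. Extend a given $f\in C_c(Y)$ to a function in $C_c(Z)$, and let $\chi\in C_c(Z\times Z)$ with $0\ls\chi\ls1$. Divide \eqref{pos}, taken at time $r_j^2t$, by $\theta(x)r_j^N$. Its integrand is nonnegative, so we may restrict it to $A\times A$, multiply it by $\chi$, and then use \eqref{scaled}:
\[
\frac12\iint_{A\times A}\chi(y,z)\big(f(y)-f(z)\big)^2G^Z_t(y,z)\dd\mu_j\dd\mu_j\ls\int f^2\dd\mu_j+o(1).
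\]
Letting $j\to\infty$ and then $\chi\uparrow1$ gives \eqref{posY}. By Lemma \ref{rigid}, $N$ is an integer and $(Y,\nu)$ is $\R^N$ with the Lebesgue measure.

Now take $r_j=\diam E_j$, along a subsequence that realizes the upper limit in the statement. Along a further subsequence, the compact sets $E_j\subset Z$ converge in the Hausdorff distance to a compact set $E\subset Y$ with $\diam E\ls1$. The lower semicontinuity of $\theta$ at $x$, the weak convergence of $\mu_j$, and the isodiametric inequality give in turn
\[
\limsup_{j\to\infty}r_j^{-N}\sigma(E_j)\ls\limsup_{j\to\infty}\mu_j(E_j)\ls\nu(E)\ls2^{-N}\omega_N .\qedhere
\]
\end{proof}

\begin{lem}\label{haus}
We have $\sigma(\Omega)=\Hs^N(\Omega)$.
\end{lem}

\begin{proof}
The density estimate shows that $\Hs^N(\Omega\cap\{\theta=\infty\})=0$. Applied to the sets $\Omega\cap\{b^i\ls\theta<b^{i+1}\}$, $i\in\mathbb Z$, it then gives $\Hs^N(\Omega)\ls b\,\sigma(\Omega)$ for every $b>1$.

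For the reverse inequality we may assume $\sigma(\Omega)>0$. Fix $b>1$, and let $S_\delta$ be the set of $x\in\Omega$ such that
\[
\sigma(E)\ls b\,\omega_N(\diam E/2)^N\quad\text{for all closed }E\ni x\text{ with }\diam E<\delta .
\]
Summing over a cover of $S_\delta$ by closed sets of diameter less than $\delta$ that meet $S_\delta$, we see that the outer measure $\sigma^*(S_\delta)$ is at most $b\,\Hs^N(\Omega)$. By Lemma \ref{isod}, and since $\sigma$ has no atoms, the sets $S_\delta$ increase to a set of full $\sigma$-measure in $\Omega$ as $\delta\downarrow0$. The outer measure $\sigma^*$ is continuous along increasing sequences, so $\sigma(\Omega)\ls b\,\Hs^N(\Omega)$. Let $b\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{upper}, the function $t^{N/2}H_t(x,x)$ is bounded on $(0,1]\times\Omega$. Proposition \ref{diag} and Lemma \ref{haus} therefore give, as $t\to0$,
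\[
(4\pi t)^{N/2}\sum_je^{-\lambda_j^\Omega t}=\int_\Omega(4\pi t)^{N/2}H_t(x,x)\du(x)\longrightarrow\sigma(\Omega)=\Hs^N(\Omega)<\infty .
\]
Since $(4\pi)^{-N/2}/\Gamma(N/2+1)=\omega_N/(2\pi)^N$, Karamata's theorem yields \eqref{weyl}. If $\Hs^N(\Omega)>0$, then $\sigma(\Omega)>0$, and $N$ is an integer by Lemma \ref{isod}. This is the case when $\mu\ll\Hs^N$, because $\mu(\Omega)>0$.
\end{proof}

\appendix
\section{The collapsed case}

When $\Hs^N(\Omega)=0$, one looks for an asymptotic formula with a smaller exponent. In this appendix, and only here, we quote the structure theory. Lemma \ref{max} again takes the place of the convergence theory for heat kernels.

Assume that $X$ is not a point. Let $\mathcal R_l$ be the set of $x$ such that
\[
\big(X,\ d/r,\ \omega_l\,\mu/\mu(B_r(x)),\ x\big)
\]
converges as $r\to0$, in the pointed measured Gromov--Hausdorff sense, to $\R^l$ with the Lebesgue measure and base point $0$. Let $\mathcal R_l^*\subset\mathcal R_l$ be the subset where $\theta_l(x):=\lim_{r\to0}\mu(B_r(x))/(\omega_lr^l)$ exists in $(0,\infty)$. The structure theorem (\cite{mn,dmr,gp,km}; see \cite[Theorem 4.1]{aht}) says that the sets $\mathcal R_l^*$, $1\ls l\ls N$, cover $\mu$-almost all of $X$, and that $\mu=\theta_l\Hs^l$ on $\mathcal R_l^*$.

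\begin{thm}[{\cite[Theorem 4.6]{zz}}]\label{coll}
Let $k$ be the largest integer such that $\mu(\Omega\cap\mathcal R_k)>0$. Suppose that the functions $h_r:=r^k/\mu(B_r(\cdot))$, $0<r<r_0$, are uniformly integrable on $\Omega$. Then
\[
\lim_{\lambda\to\infty}\frac{N_\Omega(\lambda)}{\lambda^{k/2}}=\frac{\omega_k\,\Hs^k(\Omega\cap\mathcal R_k)}{(2\pi)^k}.
\]
\end{thm}

The examples in \cite{dhpw} show that some such hypothesis is needed.

\begin{lem}\label{reg}
If $x\in\Omega\cap\mathcal R_l$, then $\mu(B_r(x))H_{r^2}(x,x)\to\omega_l(4\pi)^{-l/2}$ as $r\to0$.
\end{lem}

\begin{proof}
Let $r_j\to0$, and realize the convergence of the rescaled spaces to $\R^l$ in a proper space $Z$. Along a subsequence, the measures $\eta_j:=H_{r_j^2}(x,\cdot)\,\mu|_\Omega$ converge in duality with $C_c(Z)$ to a measure $\eta$ on $\R^l$ of mass at most $1$. Fix an integer $n\gs\max\{N,l\}$ and regard $\R^l$ as a subspace of $\R^n$. Let $\gamma_n$ be the measure with density $(4\pi)^{-n/2}e^{-|z|^2/4}$ on $\R^n$. We claim that $\eta=\gamma_l$.

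As in \cite[\S3]{jlz}, we compare with the heat flow of $\R^n$. Let $\psi\in C_c^\infty(\R^n)$ be a nonincreasing function of $|z|$, and write its heat flow as $\Psi(t,|z|^2)$. On $[0,1]\times[0,\infty)$, the function $\Psi$ is smooth and satisfies
\[
\partial_s\Psi\ls0,\qquad\partial_t\Psi=4s\,\partial_s^2\Psi+2n\,\partial_s\Psi .
\]
Moreover $s\,\partial_s\Psi$ is bounded, and $\Psi\to0$ uniformly as $s\to\infty$. Fix $\varepsilon>0$ and $q\in\R^l$, and choose points $q_j$ of the rescaled spaces that converge to $q$. In $(X,d/r_j)$ the constant $\kappa$ becomes $\kappa r_j^2$. So for large $j$, Lemma \ref{max} applies there to $F=\Psi-\varepsilon(1+t)$, with center $q_j$, $T=1$ and a large fixed $R$. Evaluating its conclusion at $x$, and letting $j\to\infty$ and then $\varepsilon\to0$, we get
\[
\int\psi(z-q)\dd\gamma_n(z)=\Psi(1,|q|^2)\ls\int\psi(z-q)\dd\eta(z).
\]
Hence $\gamma_n(B)\ls\eta(B)$ for every open ball $B\subset\R^n$ centered in $\R^l$. Letting such balls increase to a half-space gives $\gamma_l(W)\ls\eta(W)$ for every open half-space $W\subset\R^l$. The same holds for the opposite half-space, and $\eta$ has mass at most $1$, so equality holds. By the Cram\'er--Wold theorem, $\eta=\gamma_l$.

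The density of $\eta_j$ with respect to the rescaled measure is $\omega_l^{-1}\mu(B_{r_j}(x))H_{r_j^2}(x,\cdot)$. By \eqref{upper}, doubling, and the scale-invariant H\"older estimate for bounded solutions of the heat equation \cite[\S3]{stu96}, these densities are equicontinuous near $x$ for the distances $d/r_j$. So their values at $x$ converge to the density of $\gamma_l$ at $0$, which is $(4\pi)^{-l/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coll}]
By Lemma \ref{reg}, $(4\pi t)^{k/2}H_t(x,x)$ tends to $1/\theta_k(x)$ on $\Omega\cap\mathcal R_k^*$, and to $0$ on $\Omega\cap\mathcal R_l^*$ for $l<k$. By \eqref{upper} it is at most $Ch_{\sqrt t}(x)$. Vitali's convergence theorem and Karamata's theorem then give the formula with $\mathcal R_k^*$ in place of $\mathcal R_k$.

Since $\mu(\mathcal R_k\setminus\mathcal R_k^*)=0$, it remains to show that $\Hs^k\ll\mu$ on $\Omega$. Let $U\subset\Omega$ be open and $S\subset U$ compact, and let $x_1,\dots,x_m$ be a maximal $2r$-separated subset of $S$. For small $r$ the balls $B_r(x_i)$ are disjoint and lie in $U$, so doubling gives $mr^k\ls C\int_Uh_r\du$. The balls $B_{2r}(x_i)$ cover $S$. Letting $r\to0$ and exhausting $U$ by compact sets, we obtain
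\[
\Hs^k(U)\ls C'\sup_{r<r_0}\int_Uh_r\du .
\]
By uniform integrability, the right side tends to $0$ with $\mu(U)$. The outer regularity of $\mu$ completes the proof.
\end{proof}

\end{document}
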